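\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tp}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lker}{L-ker}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{repA}{Theorem \ref{thm:main}}
\newtheorem*{repB}{Theorem \ref{thm:flat}}
\newtheorem*{repC}{Theorem \ref{thm:irred}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
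\newtheorem{convention}[proposition]{Convention}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\statementA}{The maximal length $\ell(D)$ of an integral
factorial ratio of height $D\ge3$ satisfies
\[ \ell(D)\asymp D^2(\log\log D)^2. \]}
\newcommand{\statementB}{For every sufficiently large $n\in\N$, there are
integers $c_j$, $1\le j\le n^2$, such that $n\le\sum_j|c_j|\le 4n$ and
\[ \sup_{x\in\R}\Big|\sum_j c_j\psi(jx)\Big|\ll\frac{\sqrt n}{\log\log n}. \]}
\newcommand{\statementC}{For every sufficiently large $D$, there is an
irreducible integral factorial ratio of height $\asymp D$ and length
$\asymp D^2(\log\log D)^2$ which divides the square of a multinomial
coefficient.}

\title[The maximal length of an integral factorial ratio]{The maximal length
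of an integral factorial ratio of given height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of factorials in an integral factorial ratio is bounded in terms
of its \emph{height} $D$, the excess of factorials in the denominator. The
known estimates for the maximal number are far apart: it is at least $9D$
and at most $O(D^2(\log\log D)^2)$.

We show that the upper bound gives the true order of magnitude, even for
irreducible ratios. For this purpose, we carry the fixed divisor kernel of an
integer-valued polynomial over to factorial ratios and obtain long ratios as
factors of the square of a multinomial coefficient. The required kernel
elements come from signed sums of about $n$ sawtooth functions with supremum
norm $O(\sqrt n/\log\log n)$, which is the smallest possible order.
\end{abstract}

\maketitle

\section{Introduction}

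Chebyshev's estimates for the number of primes rest on the fact that
\[
 \frac{(30n)!\,n!}{(15n)!\,(10n)!\,(6n)!}
\]
is an integer for all $n\in\N$. In general, a sequence
\[
 \frac{(a_1n)!\cdots(a_un)!}{(b_1n)!\cdots(b_{u+D}n)!}
 \qquad\text{with}\qquad \sum_i a_i=\sum_j b_j
\]
and $a_i\neq b_j$ for all $i$, $j$ is called an \emph{integral factorial
ratio} if all its terms are integers. The number $D$ is its \emph{height},
and the number $2u+D$ of factorials is its \emph{length}. These sequences
are related to algebraic hypergeometric functions, to cyclic quotient
singularities and to the Nyman--Beurling criterion for the Riemann
hypothesis, see Rodriguez-Villegas~\cite{RV} and Borisov~\cite{Borisov}.

In this paper, we determine the order of growth of the maximal length
$\ell(D)$ of an integral factorial ratio of height $D$.

The ratios of height one were classified by Bober~\cite{Bober}, who used the
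work of Beukers and Heckman~\cite{BH}. His list shows that $\ell(1)=9$.
Borisov~\cite{Borisov} conjectured that $\ell(D)$ is always finite. Bell and
Bober~\cite{BB} proved this with the bound $\ell(D)\ll D^2(\log D)^2$, and
Schmerling replaced $\log D$ by $\log\log D$. The best known estimate,
\begin{equation}\label{eq:upper}
 \ell(D)\le(1+o(1))\,\frac{18e^{2\gamma}}{\pi^2}\,D^2(\log\log(D+2))^2,
\end{equation}
is due to Soundararajan~\cite{Sound}, whose paper also reports on
Schmerling's thesis and on unpublished work of Bombieri and Bourgain.

Much less has been known in the other direction. Powers of a ratio of height
one give $\ell(D)\ge9D$, and for $D=2$ this is expected to be the exact
value~\cite[Section~1]{Sound}. Irreducible ratios of larger height are
constructed in~\cite{Sound2}, but we know of no superlinear lower bound for
$\ell(D)$ in the literature. The upper bounds are all derived from the mean
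square of a step function. Soundararajan determined the least possible mean
square asymptotically, so that this method cannot improve
on~\eqref{eq:upper}. Integrality, however, is a condition at every single
point. We show that it nevertheless allows lengths within a constant factor
of~\eqref{eq:upper}.

Our starting point is the work of Hiebler, Nakato, and Rissner~\cite{HNR} on
integer-valued polynomials over discrete valuation domains. They describe
such a polynomial by its vector $\tp m$ of exponents, and they call a point a
witness if the valuation inequality expressing integrality is an equality
there. The witnesses cut out a linear space, the fixed divisor kernel. For
every integer vector $\tp v$ in this kernel, the vectors $k\tp m\pm\tp v$
define integer-valued polynomials as soon as $k$ is large compared with
$\tp v$, and Siegel's lemma provides a small $\tp v$. In~\cite{HNR}, this
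bounds the first power which factors non-uniquely. Here, we are interested in
the factors themselves: a short factorial ratio $\tp m$ can have a very large
kernel, and then $\tp m\pm\tp v$ can be very long.

\section{Results}\label{sec:results}

Our main result is the following. Here and below, all implied constants are
absolute.

\begin{theorem}\label{thm:main}\statementA\end{theorem}

We encode a factorial ratio by the vector $\tp c=(c_j)_{j\in\N}$ of the
exponents of the factorials $(jn)!$. In Section~\ref{sec:kernel}, we define
the \emph{Landau kernel} of an integral ratio and find multinomial
coefficients whose kernel contains all balanced vectors with support in a
long interval. This reduces Theorem~\ref{thm:main} to a question about the
sawtooth function $\psi(x)=\frac12-\{x\}$, which our second result answers.

\begin{theorem}\label{thm:flat}\statementB\end{theorem}

The order of this bound is optimal, because already the $L^2$-norm is at
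least that large (Fact~\ref{fact:sound}). A small $L^2$-norm is obtained by
placing the Liouville function $\lambda$ on a box $\cD$ of smooth numbers,
cf.~\cite[Section~12]{Sound}. We combine this with a second sequence $g$ and
set, roughly, $c_{da}=\lambda(d)g(a)$. One then has to add up the dilates
$G(dx)$, $d\in\cD$, of the Fourier transform $G$ of $g$. In
Section~\ref{sec:spectra}, we construct $g$ with values close to $\pm1$ such
that $G$ is essentially supported on a set with disjoint dilates, and is as
small there as Parseval's identity allows. The dilates can then be added
without loss. Section~\ref{sec:rounding} shows how to pass from almost
integral to integral coefficients. For this we use a partial coloring lemma,
which takes the place of Siegel's lemma in~\cite{HNR}.

Finally, the long ratios are not merely products of short ones. We call an
integral factorial ratio \emph{irreducible} if it is non-trivial and not the
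product of two non-trivial ones.

\begin{theorem}\label{thm:irred}\statementC\end{theorem}

All three theorems are proved in Section~\ref{sec:tight}.

Several of our tools are borrowed. Quadratic phases and rounding by
discrepancy theory are established means of constructing flat polynomials,
see Kahane~\cite{Kahane}, Beck~\cite{Beck91}, and Balister, Bollob\'as,
Morris, Sahasrabudhe, and Tiba~\cite{BBMST}. We also recall, from recent work
on the maximum modulus of Littlewood polynomials, the scheme of sampling an
almost $\pm1$-valued function on a torus along quadratic phases, so that its
harmonics occupy disjoint arcs, and rounding afterwards. We believe the source
to be a preprint of OpenAI, but have not verified this and use no result from
it. Lemma~\ref{lem:tower} is a quantitative variant of Rokhlin's lemma for
commuting maps, for which see Avila and Candela~\cite{AC}.

\section{Preliminaries}

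We write $\T=\R/\Z$ and $\e(x)=\exp(2\pi ix)$. For $x\in\R$ or $x\in\T$, the
distance from $x$ to the nearest integer is $\norm x$. The letter $p$ always
denotes a prime.

\subsection{Factorial ratios}

\begin{definition}
Let $\tp c=(c_j)_{j\in\N}$ be a real vector with finite support. We set
\[
 \Lambda_{\tp c}(x)=\sum_jc_j\lfloor jx\rfloor,\qquad
 \psi_{\tp c}(x)=\sum_jc_j\psi(jx),\qquad
 \hgt(\tp c)=-\sum_jc_j,
\]
and we call $\tp c$ \emph{balanced} if $\sum_jjc_j=0$. A balanced integer
vector $\tp c$ is identified with the factorial ratio
$\prod_j((jn)!)^{c_j}$ of height $\hgt(\tp c)$ and length $\norm{\tp c}_1$.
\end{definition}

Products of ratios correspond to sums of vectors. If $\tp c$ is balanced,
then
\begin{equation}\label{eq:landau-psi}
 \Lambda_{\tp c}=\psi_{\tp c}-\psi_{\tp c}(0)
 \qquad\text{and}\qquad \hgt(\tp c)=-2\psi_{\tp c}(0).
\end{equation}
The norm $\norm{\psi_{\tp c}}_\infty$ is the supremum over all real points.

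\begin{fact}[{Landau~\cite{Landau}, see \cite[Section~1]{Sound}}]
\label{fact:landau}
A balanced integer vector $\tp c$ is an integral factorial ratio if and only
if $\Lambda_{\tp c}\ge0$ on $[0,1)$. In this case, $\hgt(\tp c)\ge1$ unless
$\tp c=\tp0$.
\end{fact}

\begin{fact}[{\cite[Theorems~1.2 and~1.4]{Sound}}]\label{fact:sound}
For all $D\ge1$, we have $\ell(D)\ll D^2(\log\log(D+2))^2$. Every integer
vector $\tp c$ with $\norm{\tp c}_1=n\ge3$ satisfies
$\int_0^1\psi_{\tp c}^2\gg n/(\log\log n)^2$.
\end{fact}

\subsection{Analytic and probabilistic estimates}
Apart from the prime number estimates of Chebyshev and Mertens, we need the
following standard results.

\begin{fact}\label{fact:sums}\leavevmode
\begin{enumerate}[(1)]
\item\label{it:chirp} Let $N\in\N$ and $x$, $b\in\R$ with $0<|b|\le1$. Then
$\sum_{a=0}^{N-1}\e(xa+ba^2/(2N))$ is $O(\sqrt{N/|b|})$. If
$\norm x\ge2|b|$, it is $O(1/|b|)$. These are cases of the estimates of van
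der Corput and Kusmin--Landau~\cite[Theorems~2.2 and~2.1]{GK}.
\item\label{it:gauss} Let $q$ be an odd prime and $b$, $b'\in\Z$ with
$q\nmid b$. Then $a\mapsto\e((ba^2+b'a)/q)$ is a linear combination of the
$q$ characters of $\Z/q\Z$ in which all coefficients have modulus $q^{-1/2}$.
\item\label{it:saw} For $T\ge1$ and $x\notin\Z$, we have
$\psi(x)=\sum_{j\le T}\frac{\sin(2\pi jx)}{\pi j}+O\big(\frac1{T\norm x}\big)$.
\end{enumerate}
\end{fact}

\begin{fact}[Bounded differences inequality~\cite{McD}]\label{fact:mcd}
Let $F$ be a function of finitely many independent random variables which
changes by at most $\delta_i$ if only the $i$-th variable is altered. Then
$F$ deviates from its mean by $\delta>0$ or more with probability at most
$2\exp(-2\delta^2/\sum_i\delta_i^2)$.
\end{fact}

The next result goes back to pigeonhole arguments of Beck~\cite{Beck81} and
Spencer~\cite{Spencer}. We state the version of Lovett and Meka, with their
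accuracy parameter sent to zero by compactness.

\begin{fact}[{Partial coloring lemma~\cite[Theorem~4]{LM}}]\label{fact:LM}
Let $V_1,\dots,V_l\in\R^u$ and $\tp y\in[-1,1]^u$, and let
$\sigma_1,\dots,\sigma_l\ge0$ satisfy $\sum_i\exp(-\sigma_i^2/16)\le u/16$.
Then there is $\tp y'\in[-1,1]^u$ with at least $u/2$ coordinates equal to
$\pm1$ such that $|\ip{\tp y'-\tp y}{V_i}|\le\sigma_i\norm{V_i}_2$ for
all~$i$.
\end{fact}

\section{The Landau kernel of a factorial ratio}\label{sec:kernel}

The following definition and lemma are the counterparts for factorial ratios
of the fixed divisor kernel and of the construction of factors
in~\cite[Section~4]{HNR}.

\begin{definition}
Let $\tp m\ne\tp0$ be an integral factorial ratio. Its \emph{set of
witnesses} is $\cW(\tp m)=\{x\in[0,1)\mid\Lambda_{\tp m}(x)=0\}$. Its
\emph{Landau kernel} $\Lker(\tp m)$ is the group of all balanced integer
vectors $\tp v$ such that $\Lambda_{\tp v}$ vanishes on $\cW(\tp m)$.
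\end{definition}

\begin{lemma}\label{lem:kernel}
Let $\tp m\neq\tp0$ be an integral factorial ratio, $\tp v$ a balanced
integer vector and $k\in\N$. Then $k\tp m+\tp v$ and $k\tp m-\tp v$ are both
integral if and only if
\[
 \tp v\in\Lker(\tp m)\qquad\text{and}\qquad
 k\ge\max_{x\in[0,1)\setminus\cW(\tp m)}
 \frac{|\Lambda_{\tp v}(x)|}{\Lambda_{\tp m}(x)}.
\]
\end{lemma}
\begin{proof}
By Fact~\ref{fact:landau}, both conditions say that
$|\Lambda_{\tp v}|\le k\Lambda_{\tp m}$ on $[0,1)$.
\end{proof}

We apply this to a ratio whose witnesses all lie close to $0$.

\begin{lemma}\label{lem:multinomial}
Let $X$, $t\ge2$ be integers with $2(3Xt)^2<\exp(t/288)$. Then there is a
multinomial coefficient $\tp m$ of height $t-1$ and length $t+1$ such that
$\Lambda_{\tp m}\ge t/24-1$ on $[1/X,1)$.
\end{lemma}
\begin{proof}
Let $x\in[1/X,1)$. There is an integer $j\in[X,3X]$ with $\{jx\}\ge1/2$.
Indeed, if $x\ge1-1/(2X)$, we can take $j=X$. Otherwise
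$1/(2X)\le\norm x\le1/2$, so the points $jx$ travel around $\T$ at least once
in steps of length at most $1/2$. Since $\{bx\}+\{(j-b)x\}\ge\{jx\}$, it
follows that
\[
 \frac1{3X}\sum_{b=1}^{3X}\{bx\}
 \ge\frac1{6X}\sum_{b=0}^{j}\big(\{bx\}+\{(j-b)x\}\big)\ge\frac1{12}.
\]
Choose $b_1,\dots,b_t\in\{1,\dots,3X\}$ independently and uniformly. By
Fact~\ref{fact:mcd}, the probability that $\sum_i\{b_ix\}<t/24$ is at most
$2\exp(-t/288)$. Hence there is a choice for which this happens at none of
the fractions $x\in[1/X,1)$ with denominator at most $3Xt$.

Let $\tp m$ be the ratio $((b_1+\dots+b_t)n)!/\prod_i(b_in)!$. Then
$\Lambda_{\tp m}(x)=\lfloor\sum_i\{b_ix\}\rfloor$. This is a right-continuous
step function which jumps only at fractions with denominator at most $3Xt$,
and the assertion follows.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $D\in\N$ be sufficiently large, and let $\tp c$ be an integer vector
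supported in $[1,D^6]$ with $\norm{\tp c}_1\le D^3$ and
$\norm{\psi_{\tp c}}_\infty\le D/200$. Then there is an integral factorial
ratio of height $D$ and length at least $\norm{\tp c}_1-2D$ which divides the
square of a multinomial coefficient.
\end{proposition}
\begin{proof}
Let $\sigma=\sum_jjc_j$. If $\sigma\neq0$, we subtract $\sgn(\sigma)$ from
the coordinate of $\tp c$ with index $|\sigma|$. In either case, we obtain a
balanced vector $\tp v$ supported in $[1,X]$, where $X=D^9$, such that
$\norm{\tp v}_1\ge\norm{\tp c}_1-1$ and
$\norm{\psi_{\tp v}}_\infty\le D/100$. By~\eqref{eq:landau-psi}, both
$|\Lambda_{\tp v}|$ and $|\hgt(\tp v)|$ are at most $D/50$.

Let $\tp m$ be given by Lemma~\ref{lem:multinomial} with
$t=D+1-\hgt(\tp v)$. Then $\Lambda_{\tp m}\ge D/50$ on $[1/X,1)$. In
particular, $\cW(\tp m)$ is contained in $[0,1/X)$, where $\Lambda_{\tp v}$
vanishes. Thus $\tp v\in\Lker(\tp m)$, and Lemma~\ref{lem:kernel} with $k=1$
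shows that
\[
 2\tp m=(\tp m+\tp v)+(\tp m-\tp v)
\]
is a decomposition into integral ratios. The first one has height $D$ and
length at least $\norm{\tp c}_1-t-2\ge\norm{\tp c}_1-2D$.
\end{proof}

\section{Rounding to integer vectors}\label{sec:rounding}

We combine Fact~\ref{fact:LM} with chaining, as in Matou\v{s}ek and
Spencer~\cite{MS}, and then round one binary digit at a time, as in Lov\'asz,
Spencer, and Vesztergombi~\cite{LSV}.

\begin{lemma}\label{lem:signs}
Let $J\subseteq\{1,\dots,X\}$ have $u\ge1$ elements. Then there is
$\tp y\in\{\pm1\}^J$ with
$\norm{\psi_{\tp y}}_\infty\ll\sqrt{u\log(3X/u)}$.
\end{lemma}
\begin{proof}
The curve $V(x)=(\psi(jx))_{j\in J}$, $0\le x<1$, has total variation at most
$2uX$ with respect to $\norm{\cdot}_1$. For $i\ge1$, we can therefore choose
a set $\mathcal N_i$ of at most $3X4^i$ points of the curve such that every
$V(x)$ has $\ell^1$-distance at most $u4^{-i}$ from one of them. As the
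coordinates differ by at most $1$, the Euclidean distance is then at most
$2^{-i}\sqrt u$. The last statement also holds for $\mathcal N_0=\{\tp0\}$.

Fix $i_0\ge1$ with $4^{i_0}\ge u$. For $1\le i\le i_0$ and each point of
$\mathcal N_i$, we form its difference with a nearest point of
$\mathcal N_{i-1}$, and we assign to this difference the threshold
$\sigma_i=4\sqrt{\log(48X8^i/u)}$. Since
$\sum_i3X4^i\exp(-\sigma_i^2/16)\le u/16$, Fact~\ref{fact:LM} applies to any
starting point $\tp y\in[-1,1]^J$. Every $V(x)$ is the sum of one difference
for each $i$ and a vector of $\ell^1$-norm at most $1$. The resulting point
$\tp y'$ thus satisfies
\[
 \norm{\psi_{\tp y'-\tp y}}_\infty\le2+\sum_{i\ge1}\sigma_i2^{1-i}\sqrt u
 \ll\sqrt{u\log(3X/u)}.
\]
We start with $\tp y=\tp0$ and repeat this step with $J$ replaced by the set
of coordinates which are not yet $\pm1$. As $u\log(3X/u)$ is increasing on
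$(0,X]$, the total error is
$\ll\sum_{i\ge0}\sqrt{2^{-i}u\log(3X2^i/u)}\ll\sqrt{u\log(3X/u)}$.
\end{proof}

\begin{proposition}\label{prop:round}
Let $X\in\N$ and $1\le\Delta\le X$, and let $\tp w\in\R^X$ satisfy
$\norm{\tp w}_1\le\Delta$. Then there is $\tp w'\in\Z^X$ such that
\[
 \norm{\tp w'}_1\le\Delta\qquad\text{and}\qquad
 \norm{\psi_{\tp w-\tp w'}}_\infty\ll\sqrt{\Delta\log(3X/\Delta)}.
\]
\end{proposition}
\begin{proof}
Choose $i_0$ with $2^{i_0}\ge X$ and round all coordinates towards zero to
multiples of $2^{-i_0}$. This changes $\psi_{\tp w}$ by at most $1$.

Suppose that we have reached a vector $\tp w_i\in2^{-i}\Z^X$ with $i\ge1$ and
$\norm{\tp w_i}_1\le\Delta$. The set $J$ of indices at which $2^i\tp w_i$ is
odd has at most $2^i\Delta$ elements. Lemma~\ref{lem:signs} provides
$\tp y\in\{\pm1\}^J$ with
$\norm{\psi_{\tp y}}_\infty\ll\sqrt{2^i\Delta\log(3X/\Delta)}$. The two
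vectors $\tp w_i\pm2^{-i}\tp y$ lie in $2^{1-i}\Z^X$, and the mean of their
$\ell^1$-norms is $\norm{\tp w_i}_1$. Let $\tp w_{i-1}$ be one of smaller
norm. Then $\tp w'=\tp w_0$ has the required properties, because
$\sum_i2^{-i/2}$ converges.
\end{proof}

\begin{remark}
Independent random rounding would give $\log X$ in place of
$\log(3X/\Delta)$. This would not suffice for our application.
\end{remark}

\section{Sequences whose spectra have disjoint dilates}\label{sec:spectra}

\begin{convention}\label{conv}
From now on, $z$ is a sufficiently large integer, $s$ is the number of primes
$p\le z$, and $L$ is their product. We set
\[
 K=z^4,\qquad K'=K+z,\qquad R=4sK',\qquad Z=L^R.
\]
For $j\in\N$, let $\cD(j)$ be the set of the $j^s$ positive divisors of
$L^{j-1}$. We write $\cD=\cD(K')$ and note that $|\cD|\ll K^s$.

A quantity is \emph{moderate} if it is at most $\exp(z^{O(1)})$. For
instance, $Z$ is moderate, and so is a product of $z^{O(1)}$ factors with a
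common moderate bound.
\end{convention}

We begin with a trigonometric polynomial which is close to $\pm1$ although no
two of its frequencies are proportional.

\begin{lemma}\label{lem:h}
There are an integer $2\le\rho\ll\log z$, a finite set $S\subseteq\Z^\rho$ of
pairwise linearly independent non-zero vectors, and a function
$h(t)=\operatorname{Re}\sum_{k\in S}h_k\e(\ip kt)$ on $\T^\rho$ such that
\[
 \sum_{k\in S}|h_k|^2\le2\qquad\text{and}\qquad
 \int_{\T^\rho}\big||h(t)|-1\big|\,dt\le z^{-6},
\]
and such that $|S|$ and all $\norm k_\infty$ and $|h_k|^{-1}$ are at most
$z^{O(1)}$.
\end{lemma}
\begin{proof}
Let $\rho=\lceil6\log_2z\rceil+1$ and
$f(t)=\prod_{i=1}^\rho\sgn(\cos2\pi t_i)$. The numbers $|\hat f(k)|^2$ form
a probability distribution on $\Z^\rho$. Its coordinates are independent, and
each takes an odd value $j$ with probability $4/(\pi j)^2$. The probability
that $k$ is not primitive is at most $\sum_{p\ge3}p^{-2\rho}\le4^{-\rho}$.
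Since the mean of $|k_1|^{1/2}$ is less than $2$, Markov's inequality shows
that $\prod_i|k_i|>64^\rho$ has probability at most $4^{-\rho}$ as well.

Let $S$ consist of the primitive vectors $k$ with odd coordinates, $k_1>0$
and $\prod_i|k_i|\le64^\rho$, and let $h_k=2\hat f(k)$. Then
$\sum_k|h_k|^2\le2$ and $\norm{f-h}_2^2\le2\cdot4^{-\rho}\le z^{-12}$.
Moreover, $|h_k|\ge128^{-\rho}$ for $k\in S$, which also gives the bound
for~$|S|$.
\end{proof}

\begin{notation}
We fix $\rho$, $S$ and $h$ as in Lemma~\ref{lem:h} and set
$\omega_k=|h_k|^2/\sum_{k'\in S}|h_{k'}|^2$. We also fix $\nu\in\Z^\rho$ such
that the integers $w_k=|\ip k\nu|$, $k\in S$, are non-zero and moderate, for
example $\nu=(1,b,\dots,b^{\rho-1})$ with $b=1+2\max_k\norm k_\infty$.
\end{notation}

The next lemma places all frequencies of $h$ at once, and evenly, into sets
with disjoint dilates.

\begin{lemma}\label{lem:tower}
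There are a moderate prime $P>8\max_kw_k$, sets $E_k\subseteq\T$ for
$k\in S$, and a set $\Theta\subseteq(P^{-1}\Z/\Z)^\rho$ with
$B=|\cD||\Theta|/P\ge Z$ which have the following properties. Here,
\[
 I(\theta,k)=\{y\in\T\mid\norm{y-\ip k\theta}\le2w_k/P\}.
\]
\begin{enumerate}[(a)]
\item\label{t:a} For each $x\in\T$, at most one pair $(d,k)\in\cD\times S$
satisfies $dx\in E_k$.
\item\label{t:b} $I(\theta,k)\subseteq E_k$ for all $\theta\in\Theta$ and
$k\in S$.
\item\label{t:c} For each $k\in S$ and $y\in\T$, at most $11B/\omega_k$
elements $\theta\in\Theta$ satisfy $\ip k\theta=y$.
\item\label{t:d} For all $\theta\in\Theta$, $k\in S$, $x\in\T$ and $T\ge1$,
at most $1+T/Z$ positive integers $j\le T$ satisfy $jx\in I(\theta,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of those elements of $\cD(R)$ in which every
prime $p\le z$ has one of the exponents $K',2K',\dots,R-K'$. We set
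\[
 \eta=\frac{|\mathcal G|}{|\cD(R)|}
 =\frac1{|\cD|}\Big(1-\frac1{4s}\Big)^s\ge\frac3{4|\cD|},
 \qquad \zeta=\prod_{k\in S}\eta\omega_k,
\]
and we let $\Xi$ be the set of non-zero vectors $jk-j'k'$ with $k$,
$k'\in S$ and integers $0\le j,j'\le Z$. The numbers
\[
 12|\Xi|,\qquad40Z^2\sum_kw_k,\qquad2Z\max_k\norm k_\infty^2,\qquad
 \big(32|S|^2|\cD(R)|^2\zeta^{-2}\big)^2
\]
are moderate. We choose a moderate integer $W$ exceeding all of them and a
prime $P\in[W^3,2W^3]$. Modulo $P$, the elements of $\Xi$ are non-zero and
those of $S$ are pairwise linearly independent.

\emph{The sets $E_k$.} Divide $\T$ into the $W$ cells $[i/W,(i+1)/W)$. Give
each cell a uniformly distributed value in $[0,1]$ and a label in $S$, where
the label $k$ has probability $\omega_k$ and all choices are independent.
Let $U(y)$ be the value of the cell containing $y$. We define $E_k$ as the
set of all $y$ whose cell has the label $k$ and for which there is
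$g\in\mathcal G$ with
\[
 U(gy)>U(dy)\qquad\text{for all }d\in\cD(R)\setminus\{g\}.
\]
Suppose that $d_1x\in E_{k_1}$ and $d_2x\in E_{k_2}$ with $d_1$,
$d_2\in\cD$, and let $g_1$, $g_2$ be the corresponding elements of
$\mathcal G$. Both $g_2d_2/d_1$ and $g_1d_1/d_2$ belong to $\cD(R)$. If
$g_1d_1\neq g_2d_2$, each of $U(g_1d_1x)$ and $U(g_2d_2x)$ would therefore
exceed the other. So $g_1d_1=g_2d_2$. Comparing exponents modulo $K'$ gives
$d_1=d_2$, and then $k_1=k_2$. This proves~\ref{t:a} for every outcome.

\emph{The set $\Theta$.} We call $\theta\in(P^{-1}\Z/\Z)^\rho$ \emph{generic}
if $\norm{\ip\xi\theta}\ge1/W$ for all $\xi\in\Xi$ and no $I(\theta,k)$
contains a multiple of $1/(WZ)$. The proportion of non-generic points is at
most $3|\Xi|/W+5WZ\sum_kw_k/P\le1/2$. Let $\Theta$ be the set of generic
$\theta$ with $\ip k\theta\in E_k$ for all $k\in S$. As every $d\in\cD(R)$
divides $Z$, membership in $E_k$ is constant between consecutive multiples of
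$1/(WZ)$. This gives~\ref{t:b}.

For generic $\theta$, the points $d\ip k\theta$ with
$(d,k)\in\cD(R)\times S$ lie in different cells, since the vectors $dk$ are
distinct. The events $\ip k\theta\in E_k$ are thus independent and have the
probabilities $\eta\omega_k$. For $k\in S$ and $y\in P^{-1}\Z/\Z$, let
$N_{k,y}$ count the generic $\theta$ with $\ip k\theta=y$ and
$\ip{k'}\theta\in E_{k'}$ for all $k'\ne k$. Then
\[
 \mathbb E\,\frac{|\Theta|}{P^\rho}\ge\frac\zeta2\qquad\text{and}\qquad
 \mathbb E\,\frac{N_{k,y}}{P^{\rho-1}}\le\frac\zeta{\eta\omega_k}.
\]
Each form $d\ip{k'}\theta$ is equidistributed in $P^{-1}\Z/\Z$, and for
$k'\ne k$ this remains true on the hyperplane $\ip k\theta=y$. Altering the
value and the label of one cell therefore changes each of the two quotients
by at most $2|S||\cD(R)|/W$. By Fact~\ref{fact:mcd}, a deviation of $\zeta/4$
or more from the mean has probability at most
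\[
 2\exp\Big(-\frac{\zeta^2W}{32|S|^2|\cD(R)|^2}\Big)\le2\exp(-\sqrt W).
\]
There are only $1+|S|P\le3W^4$ quotients, so we can fix an outcome without
such a deviation. Then $|\Theta|\ge\zeta P^\rho/4$, whence
$B\ge\zeta P/4\ge Z$, and
\[
 N_{k,y}\le\frac{2\zeta P^{\rho-1}}{\eta\omega_k}
 \le\frac{8|\Theta|}{\eta\omega_kP}\le\frac{11B}{\omega_k}.
\]
This proves~\ref{t:c}.

\emph{Proof of~\ref{t:d}.} The arc $I=I(\theta,k)$ has length
$\delta\le1/(10Z^2W)$. The claim is clear unless two of the integers in
question differ by some $q$ with $1\le q\le Z$. In that case,
$\varepsilon=\norm{qx}\le\delta$. Whenever $jx\in I$, the point $jqx$ lies in
the arc $qI$, which has length at most $Z\delta$ and contains $q\ip k\theta$.
As $\theta$ is generic, we get $T\varepsilon\ge\norm{jqx}\ge1/(2W)$ for such
$j\le T$. The points $jqx$ advance in steps of length $\varepsilon$. For
$j\le T$, they pass through $qI$ at most $T\varepsilon+2$ times, each time
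with at most $Z\delta/\varepsilon+1\le2Z\delta/\varepsilon$ points. Their
number in $qI$ is thus at most
$2Z\delta(T+2/\varepsilon)\le10Z\delta WT\le T/Z$.
\end{proof}

The arcs $I(\theta,k)$ overlap heavily, and the coefficients $h_k$ have very
different sizes. We remove both defects with Gauss sums, using one auxiliary
prime for each frequency.

\begin{proposition}\label{prop:blocks}
With the data of Lemma~\ref{lem:tower}, there are a moderate integer $Q$ and
sets $J_\theta\subseteq\T$ for $\theta\in\Theta$ such that the following
assertions hold.
\begin{enumerate}[(1)]
\item\label{b:1} For each $x\in\T$, at most one pair
$(d,\theta)\in\cD\times\Theta$ satisfies $dx\in J_\theta$.
\item\label{b:2} If $y\in J_\theta$, then $Qy\in I(\theta,k)$ for some
$k\in S$.
\item\label{b:3} For all $N\in\N$ and $\theta\in\Theta$, there are real
numbers $g_\theta(a)$, $0\le a<N$, with
$\sum_a\big||g_\theta(a)|-1\big|\le z^{-6}N$ such that, for all $y\in\T$,
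\[
 \Big|\sum_{a=0}^{N-1}g_\theta(a)\e(ay)\Big|
 \ll\sqrt{|\cD||\Theta|N}\,
 \big(\mathbf 1_{J_\theta}(y)+\mathbf 1_{J_\theta}(-y)\big)+|S|PQ^2.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Since $B\ge Z$ exceeds every fixed power of $z$, we can choose distinct
primes
\[
 q_k\in[100w_kB/\omega_k,\,200w_kB/\omega_k]\qquad(k\in S).
\]
They are larger than $|S|$, and the elements of $S$ are pairwise linearly
independent modulo each of them. Their product $Q$ is moderate. A vector
space over $\Z/q_k\Z$ is not the union of fewer than $q_k$ proper subspaces.
Hence there are $\mu_k$, $\mu_k'\in\Z^\rho$ with
\[
 \ip k{\mu_k}\equiv0,\qquad\ip{k'}{\mu_k}\not\equiv0\quad(k'\in S,\ k'\ne k),
 \qquad\ip k{\mu_k'}\equiv1\pmod{q_k}.
\]

We represent the elements of $\Theta$ by points of $[0,1)^\rho$. For residues
$u(\theta,k)$ modulo $q_k$, to be chosen in a moment, we set
\begin{align*}
 C(\theta,k)&=\frac{u(\theta,k)}{q_k}+\frac{q_k}Q\Z\subseteq\T,\\
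 J(\theta,k)&=\Big\{y\in\T\Bigm|
 \Big\lVert y-\xi-\frac{\ip k\theta}Q\Big\rVert\le\frac{2w_k}{PQ}
 \text{ for some }\xi\in C(\theta,k)\Big\}.
\end{align*}
The $q_k$ possible cosets $C(\theta,k)$ partition $Q^{-1}\Z/\Z$. For
$y\in J(\theta,k)$, the element $\xi$ is unique and $Qy\in I(\theta,k)$.

For fixed $k$, we choose the residues $u(\theta,k)$ one after the other so
that the sets $J(\theta,k)$ are pairwise disjoint. To see that this is
possible, suppose that $J(\theta,k)$ meets an earlier set $J(\theta',k)$.
Then
\[
 \Big\lVert\xi-\xi'+\frac{\ip k{\theta-\theta'}}Q\Big\rVert
 \le\frac{4w_k}{PQ}<\frac1{2Q}
\]
for some $\xi\in C(\theta,k)$ and $\xi'\in C(\theta',k)$. This inequality
determines $\xi-\xi'$, so each $\theta'$ excludes at most one residue. It
also implies $\norm{\ip k{\theta-\theta'}}\le4w_k/P$. By
Lemma~\ref{lem:tower}\ref{t:c}, the latter holds for at most
$(8w_k+1)\cdot11B/\omega_k<q_k$ elements $\theta'$.

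Let $J_\theta=\bigcup_kJ(\theta,k)$. Then~\ref{b:2} holds. If
$dx\in J(\theta,k)$ with $d\in\cD$, then $d(Qx)\in E_k$ by
Lemma~\ref{lem:tower}\ref{t:b}. This determines $d$ and $k$ by
Lemma~\ref{lem:tower}\ref{t:a}, and then $\theta$ by disjointness. We have
proved~\ref{b:1}.

For~\ref{b:3}, consider the $Q$-periodic map $\varphi\colon\Z\to\T^\rho$
given by
\[
 \varphi(a)=\sum_{k\in S}\frac{a^2\mu_k+a\,u(\theta,k)\,\mu_k'}{q_k}.
\]
In $\ip k{\varphi(a)}$, the summand with denominator $q_k$ is
$a\,u(\theta,k)/q_k$, while all other summands have a non-zero quadratic
coefficient. Fact~\ref{fact:sums}\ref{it:gauss} and the Chinese Remainder
Theorem yield
\begin{equation}\label{eq:spread}
 \e(\ip k{\varphi(a)})=\sum_{\xi\in C(\theta,k)}\gamma_{k,\xi}\,\e(\xi a)
 \qquad\text{with}\qquad|\gamma_{k,\xi}|=\sqrt{q_k/Q}.
\end{equation}
We define
\[
 g_\theta(a)=h(t_a)\qquad\text{with}\qquad
 t_a=t+\frac{a\theta}Q+\frac{a^2\nu}{2PQN}+\varphi(a).
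\]
By Lemma~\ref{lem:h} and averaging over $t\in\T^\rho$, we can fix $t$ such
that $\sum_a\big||g_\theta(a)|-1\big|\le z^{-6}N$.

The sum in~\ref{b:3} equals $\frac12(G(-y)+\overline{G(y)})$, where
$G(y)=\sum_a\sum_kh_k\e(\ip k{t_a}-ay)$. By~\eqref{eq:spread},
\[
 |G(y)|\le\sum_{k\in S}|h_k|\sqrt{\frac{q_k}Q}\sum_{\xi\in C(\theta,k)}
 \bigg|\sum_{a=0}^{N-1}\e\bigg(\Big(\xi+\frac{\ip k\theta}Q-y\Big)a
 +\frac{\ip k\nu}{PQ}\cdot\frac{a^2}{2N}\bigg)\bigg|.
\]
We apply Fact~\ref{fact:sums}\ref{it:chirp} with $|b|=w_k/(PQ)$. The pairs
$(k,\xi)$ with $\norm{\xi+\ip k\theta/Q-y}>2|b|$ contribute $O(|S|PQ^2)$ in
total. There is at most one further pair, and none unless $y\in J_\theta$.
Since $|h_k|^2\le2\omega_k$, its contribution is
\[
 \ll|h_k|\sqrt{\frac{q_k}Q}\sqrt{\frac{NPQ}{w_k}}
 \ll\sqrt{BPN}=\sqrt{|\cD||\Theta|N}.\qedhere
\]
\end{proof}

\section{Tightness of the upper bound}\label{sec:tight}

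We keep Convention~\ref{conv}. A positive integer is \emph{smooth} if all its
prime factors are at most $z$, and \emph{rough} if none of them is. Let
$\alpha$ be the Liouville function on $\cD(K)$, extended by zero, so that
$\norm\alpha_1=K^s$. Most Fourier coefficients of
$\sum_d\alpha(d)\psi(dx)$ are $O(1/\log z)$. After a small change of
$\alpha$, this holds for all of them.

\begin{lemma}\label{lem:box}
There are a real function $\alpha_0$ supported on the divisors of $L^{K'}$
and a real function $\beta_0$ supported on $\cD$ such that
\[
 \norm{\alpha-\alpha_0}_1\ll z^{-6}K^s,\qquad
 \norm{\beta_0}_\infty\ll\frac1{\log z},\qquad
 \sum_{j\mid dr}\alpha_0(j)\frac j{dr}=\frac{\beta_0(d)}r
\]
for all smooth $d$ and rough $r$.
\end{lemma}
\begin{proof}
For smooth $d$, let $\beta(d)=\sum_{j\mid d}\alpha(j)j/d$. This function is
multiplicative, with
\[
 \beta(p^i)=(-1)^i\,\frac{1-(-1/p)^{i+1}}{1+1/p}\quad(i<K),\qquad
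 \beta(p^i)=p^{K-1-i}\beta(p^{K-1})\quad(i\ge K).
\]
In particular, $|\beta(p^i)|\le(1+p^{-2})/(1+p^{-1})$ for $i\ge1$, and
\[
 \sum_{i\ge0}|\beta(p^i)|\le K+1,\qquad\sum_{i\ge K'}|\beta(p^i)|\le2^{-z}.
\]
Let $\beta_0(d)=\beta(d)$ if $d\in\cD$ and at most one prime $p\le z$ fails
to divide $d$, and let $\beta_0(d)=0$ otherwise. Mertens' theorem gives
$\norm{\beta_0}_\infty\ll1/\log z$. Furthermore,
\[
 \norm{\beta-\beta_0}_1\le s^2(K+1)^{s-2}+s2^{-z}(K+1)^{s-1}\ll s^2K^{s-2}.
\]
With the M\"obius function $\mu$, we set
$\alpha_0(d)=\sum_{j\mid d}\beta_0(j)\mu(d/j)j/d$ for smooth $d$, and
$\alpha_0=0$ elsewhere. The assertion on the support is clear, and the stated
identity is M\"obius inversion. Since $\alpha$ arises from $\beta$ by the
same formula,
\[
 \norm{\alpha-\alpha_0}_1\le\norm{\beta-\beta_0}_1\prod_{p\le z}(1+1/p)
 \ll s^2K^{s-2}\log z\ll z^{-6}K^s.\qedhere
\]
\end{proof}

We can now prove the results of Section~\ref{sec:results}.

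\begin{repB}\statementB\end{repB}
\begin{proof}
Fix an absolute constant $C\ge2$ such that $|\cD|$, $|S|$, $|\Theta|$, $P$,
$Q$ and $Z$ are at most $\exp(z^{C-1})$ for all large $z$, and let
$z=\lfloor(\log n)^{1/C}\rfloor$. These six quantities are then $n^{o(1)}$,
and $\log z\asymp\log\log n$. We set
\[
 N=\Big\lceil\frac{2n}{K^s|\Theta|}\Big\rceil,\qquad A=|\Theta|N,\qquad
 X=L^{K'+1}A,\qquad M=\frac{\sqrt n}{\log z},
\]
so that $2n\le K^sA\le3n$ and $n\le X\le n^2$.

\emph{Step 1: A real vector close to a sign vector.} Enumerate $\Theta$ as
$\theta_i$, $0\le i<|\Theta|$. For signs $\varepsilon_i=\pm1$, which we
choose in Step~3, we join the sequences of
Proposition~\ref{prop:blocks}\ref{b:3} by setting
$g(iN+a)=\varepsilon_ig_{\theta_i}(a)$ for $0\le a<N$. The numbers $La+1$ are
rough, so the products $d(La+1)$ with smooth $d$ and $0\le a<A$ are distinct.
We define vectors $\tp y$ and $\tp c^*$, both supported in $[1,X]$, by
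\[
 y_{d(La+1)}=\alpha_0(d)g(a),\qquad c^*_{d(La+1)}=\alpha(d)\sgn(g(a)),
\]
where $\sgn(0)=1$ and all other coordinates are zero. Then
$\norm{\tp c^*}_1=K^sA$ and
\begin{equation}\label{eq:defect}
 \norm{\tp y-\tp c^*}_1\le\norm{\alpha_0-\alpha}_1\sum_a|g(a)|
 +K^s\sum_a\big||g(a)|-1\big|\ll z^{-6}n.
\end{equation}
In the next two steps, we arrange that $\norm{\psi_{\tp y}}_\infty\ll M$.

\emph{Step 2: Reduction to finitely many finite sums.} Choose a prime
$p_0\in(2X^2,4X^2]$ and call $1/p_0,\dots,(p_0-1)/p_0$ the \emph{test
points}. The function $\psi_{\tp y}$ is right-continuous, and it is affine
with slope $O(X^2)$ between consecutive fractions with denominator at most
$X$. These fractions are at least $X^{-2}$ apart. Hence
$\norm{\psi_{\tp y}}_\infty$ exceeds the maximum of $|\psi_{\tp y}|$ over the
test points by $O(1)$ at most.

Let $x$ be a test point and $H=X^4$. We have $\norm{jx}\ge1/(4X^2)$ for all
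$j\le X$. Apply Fact~\ref{fact:sums}\ref{it:saw} with $T=H/d$ to each term
$\psi(d(La+1)x)$. As $\norm{\tp y}_1\ll X$, the total error is $O(1)$, and
Lemma~\ref{lem:box} gives
\[
 \psi_{\tp y}(x)=\sum_i\varepsilon_iF_i(x)+O(1)
\]
with
\[
 F_i(x)=\sum_{dr\le H}\frac{\beta_0(d)}{\pi r}\sum_{a=0}^{N-1}
 g_{\theta_i}(a)\sin\big(2\pi dr(L(iN+a)+1)x\big).
\]
Here $d$ runs through $\cD$ and $r$ through the rough numbers.

\emph{Step 3: Choice of the signs.} Let $\chi_i(r)$ be the number of pairs
$(d,\sigma)\in\cD\times\{\pm1\}$ with $dr\le H$ and
$\sigma drLx\in J_{\theta_i}$. We have $|\cD||\Theta|N\ll n$. By
Proposition~\ref{prop:blocks}\ref{b:3} and Lemma~\ref{lem:box}, the terms of
$F_i(x)$ with a given $r$ therefore contribute
\[
 \ll\frac{M\chi_i(r)+n^{o(1)}}r,
\]
and Proposition~\ref{prop:blocks}\ref{b:1} shows that $\sum_i\chi_i(r)\le2$.

Let $Y=|S|(\log n)^2$, so that $z\le Y\le z^{O(1)}$. We write
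$F_i=F_i'+F_i''$, where $F_i'$ collects the terms with $r\le Y$. Then
\begin{equation}\label{eq:head}
 \sum_i|F_i'(x)|\ll M\prod_{z<p\le Y}\Big(1-\frac1p\Big)^{-1}\ll M,
 \qquad\sum_i|F_i''(x)|\ll M\log n.
\end{equation}

Each single $F_i''(x)$ is much smaller. Fix $i$, a sign $\sigma$ and
$k\in S$, and let $j_1<j_2<\dots$ be the positive integers $j\le H$ with
$j\sigma QLx\in I(\theta_i,k)$. By Lemma~\ref{lem:tower}\ref{t:d}, we have
$j_l\ge(l-1)Z$. Each $j_l$ has at most one representation $dr$ with
$d\in\cD$ and rough $r>Y$. Its weight $1/r$ is at most $1/Y$ for $l=1$ and at
most $L^{K'}/((l-1)Z)$ for $l\ge2$. Since $Z/L^{K'}\ge2^z$, the weights add
up to $O(1/Y)$. By Proposition~\ref{prop:blocks}\ref{b:2}, every pair counted
by $\chi_i(r)$ arises in this way for some $k$. Thus
$\sum_{r>Y}\chi_i(r)/r\ll|S|/Y$, and hence $|F_i''(x)|\ll M/(\log n)^2$.
Together with~\eqref{eq:head}, this gives
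\[
 \sum_iF_i''(x)^2\ll\frac{M^2}{\log n}.
\]
Choose the signs $\varepsilon_i$ independently and uniformly. By
Fact~\ref{fact:mcd}, there is an absolute constant $C'$ such that
$|\sum_i\varepsilon_iF_i''(x)|\ge C'M$ has probability at most $n^{-5}$.
There are at most $4n^4$ test points, so some choice avoids this event at all
of them. For this choice, Step~2 and~\eqref{eq:head} yield
$\norm{\psi_{\tp y}}_\infty\ll M$.

\emph{Step 4: Rounding.} By~\eqref{eq:defect}, we can apply
Proposition~\ref{prop:round} to $\tp w=\tp y-\tp c^*$ with some
$\Delta\asymp z^{-6}n$. As $X\le3nL^{K'+1}$ and $\log L\ll z$, we have
$\log(3X/\Delta)\ll z^5$. We obtain an integer vector $\tp w'$ with
$\norm{\tp w'}_1\le\Delta\le n$ and
$\norm{\psi_{\tp w-\tp w'}}_\infty\ll\sqrt{n/z}$. The integer vector
$\tp c=\tp c^*+\tp w'=\tp y-(\tp w-\tp w')$ is supported in $[1,n^2]$ and
satisfies $n\le\norm{\tp c}_1\le4n$ as well as
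\[
 \norm{\psi_{\tp c}}_\infty\ll M+\sqrt{n/z}\ll\frac{\sqrt n}{\log\log n}.
 \qedhere
\]
\end{proof}

\begin{repA}\statementA\end{repA}
\begin{proof}
The upper bound is Fact~\ref{fact:sound}. Since $\ell(D)\ge9D$, it suffices
to prove the lower bound for large $D$. Let $\delta>0$ be a small absolute
constant, and let $\tp c$ be given by Theorem~\ref{thm:flat} for
$n=\lfloor\delta D^2(\log\log D)^2\rfloor$. For large $D$, we have
$D\le n\le D^3/4$, and hence $\norm{\psi_{\tp c}}_\infty\ll\sqrt\delta\,D$.
If $\delta$ is small enough, then $\tp c$ satisfies the hypotheses of
Proposition~\ref{prop:reduction}. It follows that $\ell(D)\ge n-2D$.
\end{proof}

\begin{repC}\statementC\end{repC}
\begin{proof}
The preceding proof yields an integral ratio of height $D$ and length
$\gg D^2(\log\log D)^2$ which divides the square of a multinomial
coefficient. Heights are additive and positive, so this ratio is a product of
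irreducible ones. Their heights $D_i$ add up to $D$, and their lengths
$\ell_i$ add up to $\gg D^2(\log\log D)^2$. For some $i$, we therefore have
$\ell_i\gg D_iD(\log\log D)^2$. On the other hand,
$\ell_i\ll D_i^2(\log\log D)^2$ by Fact~\ref{fact:sound}. Hence
$D_i\asymp D$ and $\ell_i\asymp D^2(\log\log D)^2$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} determines the order of $\ell(D)$, but not an
asymptotic formula. The constant in our lower bound is effective, though far
smaller than the one in~\eqref{eq:upper}. We do not know whether
$\ell(D)/(D\log\log D)^2$ converges, and our construction gives no new
information for small heights such as $D=2$.
\end{remark}

\end{document}
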